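# A short proof of the local central limit theorem for two-dimensional Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leblé and Zeitouni upgraded the central limit theorem (CLT) for linear statistics of the two-dimensional Coulomb gas to a local CLT. We give a short, elementary proof of their theorem from the same CLT, using integration by parts and the minimum principle. No other result on Coulomb gases is quoted. The proof also applies to exponentially smaller windows.

## 1. Introduction

### Setting

We use the setting of [LZ] and identify $\mathbb R^2$ with $\mathbb C$. Fix $\beta>0$.

Let $\mu$ be a probability measure whose compact support $\Sigma$ is the closure of its interior $\Sigma^\circ$ and has piecewise $C^1$ boundary. Its density $m$ is $C^3$ and bounded below by a positive constant on $\Sigma$. Let $\zeta$ be continuous, zero on $\Sigma$ and positive elsewhere, with $\liminf_{|z|\to\infty}\zeta(z)/\log|z|>2$.

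The potential $U(z)=\int\log|z-w|\,d\mu(w)$ is Lipschitz and subharmonic on $\mathbb C$. On $\Sigma^\circ$ it is $C^2$, with $\Delta U=2\pi m$. Expanding the logarithmic energy of $\sum_j\delta_{z_j}-N\mu$ shows that the Gibbs measure of [LZ] has density
$$
p(z_1,\dots,z_N)\ \propto\ \prod_{j<k}|z_j-z_k|^\beta\ \prod_j e^{-\beta N(U+2\zeta)(z_j)} .
$$

Fix a real function $\Phi\in C_c^5(\mathbb C)$, not identically zero. There are two cases.

- *Macroscopic:* $\ell=1$ and $\varphi=\Phi$ is supported in $\Sigma^\circ$.
- *Mesoscopic:* $\varphi=\Phi((\cdot-x_N)/\ell)$, where $N^{-1/2}\ll\ell=\ell_N\ll1$ and $x_N\in\Sigma$ stays at a positive distance from $\partial\Sigma$.

Write
$$
\operatorname{Fl}(f)=\sum_j f(z_j)-N\int f\,d\mu,\qquad X=\operatorname{Fl}(\varphi),\qquad n=N\ell^2 .
$$
Let $Z$ be Gaussian with variance $\frac1{2\pi\beta}\int|\nabla\Phi|^2$. Its mean is $\frac1{2\pi}(\frac1\beta-\frac14)\int\Delta\varphi\,\log m$ in the macroscopic case and $0$ in the mesoscopic case.

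Throughout, $N$ is sufficiently large. Constants $c,C>0$ depend only on $\beta,\mu,\zeta,\Phi$.

### Known results

**Global CLT.** *$X$ converges in law to $Z$. Equivalently, since $Z$ has a density,*
$$
d_N:=\sup_{J\text{ an interval}}\big|\mathbb P(X\in J)-\mathbb P(Z\in J)\big|\longrightarrow0. \tag{1}
$$

This is due to Leblé–Serfaty [LS, Theorem 1] and Bauerschmidt–Bourgade–Nikula–Yau [BBNY2, Theorem 1.2]. They state it for a regular external potential and $\ell=N^{-\delta}$, $0\le\delta<1/2$. Serfaty [S] reaches all scales $\ell\gg N^{-1/2}$ under further regularity of the potential. Leblé and Zeitouni take (1) as known in the setting above [LZ, Section 2], and we do exactly the same.

**Local CLT** (Leblé–Zeitouni [LZ, Theorem 1]). *If $(\log N)/n\ll\varepsilon_N\ll1$, then, uniformly for $a$ in compact sets,*
$$
\mathbb P(|X-a|<\varepsilon_N)=(1+o(1))\,\mathbb P(|Z-a|<\varepsilon_N). \tag{2}
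$$

The only proof I know of is the original one. It derives a differential equation for the characteristic function of $X$ by transport. The source term of that equation, the "anisotropy", is controlled by a second transport argument involving truncated electric fields. Fourier inversion over three frequency ranges then gives (2). Besides (1), that proof imports:

- the first- and second-order transport estimates for the energy from [S];
- the local laws of [L, BBNY1, AS];
- the bounds on fluctuations from [S].

### What is new

We use none of those three imports, and no Fourier analysis. We prove the following inequality from scratch. Its proof does not use (1) either.

**Theorem.** *If $0<\varepsilon\le1$ and $\log(N/\varepsilon)\le c\,n$, then*
$$
\sup_{a\in\mathbb R}\big|\mathbb P(|X-a|<\varepsilon)-\mathbb P(|Z-a|<\varepsilon)\big|
\le C\varepsilon\Big(d_N+\frac{\log(N/\varepsilon)}{n}\Big)^{1/3}.
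$$

**Corollary.** *The local CLT (2) holds, uniformly for $a$ in compact sets, whenever $0<\varepsilon_N\le 1$ and $\log(N/\varepsilon_N)\ll n$. This includes the full range of [LZ, Theorem 1].*

*Proof.* By (1) and the Theorem, the two probabilities differ by $o(\varepsilon_N)$ uniformly in $a$. On compact sets, $\mathbb P(|Z-a|<\varepsilon_N)/\varepsilon_N$ is bounded below. This gives (2).

If $(\log N)/n\ll\varepsilon_N\ll1$, then $\log N\ll n$, and eventually $\log(1/\varepsilon_N)\le\log n\ll n$. Hence $\log(N/\varepsilon_N)\ll n$. ∎

In the macroscopic case, for example, the condition $\varepsilon_N\gg(\log N)/N$ improves to $\varepsilon_N\ge e^{-o(N)}$.

### Idea and credits

One integration by parts gives a formula for the density of $X$, under a weight $\Gamma$ close to $1$, in terms of the Ward functional $W$. A second integration by parts computes $\mathbb E|W|^2$ exactly. The singular pair interaction drops out because $1/(z_j-z_k)$ is holomorphic, so the anisotropy never has to be estimated. Cauchy–Schwarz then shows that the densities are asymptotically equicontinuous, which turns convergence in law into uniform convergence.

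Ward's identity is standard; see [AHM]. The second-moment formula is an instance of the Bochner–Kodaira–Hörmander identity [H]. Obtaining densities by integration by parts is Malliavin's idea, used for one-dimensional $\beta$-ensembles in [AHMP].

To control $\Gamma$ we need a crude bound on fluctuations, Lemma 2. Sharper bounds are known in the bulk [LS, S], but this one has a short direct proof. Its first step is a variant of Ameur's identity for Lagrange polynomials [A]. Its second step uses the classical device of rotating the zeros of a polynomial onto a ray. See [T] for a different use of the maximum principle for Coulomb gases.

## 2. Two integrations by parts

Let $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$. A subscript $j$ means differentiation in $z_j$. For $v\in C_c^1(\Sigma^\circ;\mathbb C)$, put $D_v=\sum_jv(z_j)\partial_j$ and
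$$
W_v=\frac1p\sum_j\partial_j\big(v(z_j)\,p\big)
=\sum_j\big(\partial v-\beta Nv\,\partial U\big)(z_j)+\frac\beta2\sum_{j<k}\frac{v(z_j)-v(z_k)}{z_j-z_k}.
$$
For fixed $N$ this function is bounded, since $v$ is Lipschitz.

Call a function $F$ on $\mathbb C^N$ *admissible* if it is bounded, is $C^1$ off the diagonals $\{z_j=z_k\}$, and has gradient bounded by a multiple of $G=1+\sum_{j<k}|z_j-z_k|^{-1}$.

**Lemma 1.** *For admissible $F$,*
$$
\mathbb E[D_vF]=-\mathbb E[FW_v]. \tag{3}
$$
*If moreover $v\in C^2$, then*
$$
\mathbb E|W_v|^2=\mathbb E\sum_j\Big(|\bar\partial v|^2+\frac{\pi\beta}{2}Nm|v|^2\Big)(z_j). \tag{4}
$$

*Proof.* For fixed $N$, the density $p$ is at most a multiple of $\prod_je^{-2\beta N\zeta(z_j)}$, so $Gp$ is integrable. The gradient in $z_j$ of $v(z_j)Fp$ is bounded by a multiple of $Gp$. Almost every line parallel to a real coordinate axis of $z_j$ misses the diagonals, and on such a line $v(z_j)Fp$ is $C^1$ with compact support. By Fubini, $\int\partial_j(v(z_j)Fp)=0$. Summing over $j$ gives (3).

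Now let $v\in C^2$ and put $u=\bar v\,\bar\partial v\in C_c^1(\Sigma^\circ;\mathbb C)$. We have
$$
\bar v\,\partial\bar\partial v=\partial u-|\bar\partial v|^2,\qquad \partial\bar\partial U=\frac\pi2m\quad\text{on }\Sigma^\circ,
$$
and $1/(z_j-z_k)$ is holomorphic off the diagonals. Differentiating $W_v$ term by term therefore gives
$$
\sum_j\bar v(z_j)\,\bar\partial_jW_v=W_u-\sum_j\Big(|\bar\partial v|^2+\frac{\pi\beta}{2}Nm|v|^2\Big)(z_j).
$$
The left side is the complex conjugate of $D_v\overline{W_v}$. The function $\overline{W_v}$ is admissible, because each difference quotient has gradient $O(|z_j-z_k|^{-1})$. By (3), the left side thus has expectation $-\mathbb E|W_v|^2$. Finally $\mathbb EW_u=0$, by (3) for $u$ with $F=1$. ∎

## 3. A crude bound on fluctuations

We will twice use the elementary inequality
$$
x_+\le t+e^{x-t}\qquad(x\in\mathbb R,\ t\ge0). \tag{5}
$$

**Lemma 2.** *There is a random variable $R\ge1$ with $\mathbb Ee^{\beta R}\le N^C$ such that, for every $f\in C^2(\mathbb C)$ with support $K\subset\Sigma$,*
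$$
|\operatorname{Fl}(f)|\le CR\,\|\Delta f\|_\infty\,\big(|K|+N^{-1}\big).
$$
*Here $|K|$ denotes area.*

*Proof.* The points $z_j$ are almost surely distinct. Define
$$
h(z)=\sum_k\log|z-z_k|-NU(z),\qquad h_j(z)=\sum_{k\ne j}\log|z-z_k|-NU(z),
$$
$$
L=\frac1\beta\log\int_\Sigma e^{\beta h},\qquad s=\min_jh_j(z_j),\qquad R=(L-s)_++\log N .
$$

*Step 1: the exponential moment.* Given the other points, $z_j$ has density $A_j^{-1}e^{\beta h_j-2\beta N\zeta}$, where $A_j$ is the normalizing constant. For $z\in\Sigma$ we have $\zeta(z)=0$ and $|z-z_j|\le C(1+|z_j|)$. Hence $e^{\beta L}\le C(1+|z_j|)^\beta A_j$. Integrating first over $z_j$,
$$
\mathbb E\,e^{\beta(L-h_j(z_j))}\le C\int_{\mathbb C}(1+|z|)^\beta e^{-2\beta N\zeta(z)}\,d^2z\le C .
$$
Summing over $j$ gives $\mathbb Ee^{\beta(L-s)}\le CN$, and so $\mathbb Ee^{\beta R}\le N^C$.

*Step 2: a deterministic lower bound.* We claim that, for all $z\notin\{z_1,\dots,z_N\}$,
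$$
h(z)\ge s-C\log N-N^{-2}\sum_k|z-z_k|^{-1}. \tag{6}
$$

Fix $j$ and consider the real polynomial $S(r)=\prod_k(r-|z_k-z_j|)$. It has degree $N$ and vanishes at $0$. A. A. Markov's inequality for polynomials of degree $N$ states that
$$
\max_{[0,\rho]}|S'|\le\frac{2N^2}{\rho}\max_{[0,\rho]}|S|.
$$
Taking $\rho=N^{-2}$, we find $r_j\in(0,N^{-2}]$ with
$$
|S(r_j)|\ge\frac{|S'(0)|}{2N^4}=\frac1{2N^4}\prod_{k\ne j}|z_j-z_k| .
$$
Let $B_j$ be the closed disc with centre $z_j$ and radius $r_j$. On $\partial B_j$, the triangle inequality gives $\prod_k|z-z_k|\ge|S(r_j)|$. Also, $NU$ varies by at most $C$ on $B_j$. Therefore
$$
h\ge s-C\log N\quad\text{on every circle }\partial B_j .
$$

Outside $\bigcup_jB_j$ the function $h$ is superharmonic. This includes the point $\infty$: the total charge is zero, so $h$ is harmonic and bounded near $\infty$. The minimum principle on the Riemann sphere gives $h\ge s-C\log N$ outside $\bigcup_jB_j$.

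If instead $z\in B_j$, choose $z'\in\partial B_j$ with $|z-z'|\le N^{-2}$. Since $\log(1+x)\le x$,
$$
h(z')-h(z)\le N^{-2}\sum_k|z-z_k|^{-1}+C .
$$
This proves (6).

*Step 3: conclusion.* Since $\sup_w\int_\Sigma|z-w|^{-1}d^2z\le C$, inequality (6) gives
$$
\int_K(L-h)_+\le CR\,|K|+C/N .
$$
By (5) with $t=\log N$, and the definition of $L$,
$$
\beta\int_K(h-L)_+\le|K|\log N+\frac1N\int_\Sigma e^{\beta(h-L)}=|K|\log N+\frac1N .
$$
Thus $\int_K|h-L|\le CR(|K|+N^{-1})$. Finally, $\Delta h=2\pi(\sum_k\delta_{z_k}-N\mu)$ and $\int\Delta f=0$, so
$$
\operatorname{Fl}(f)=\frac1{2\pi}\int_K(h-L)\,\Delta f .
$$
The lemma follows. ∎

## 4. Proof of the Theorem

Put $\lambda=\log(N/\varepsilon)/n$ and $\kappa=d_N+\lambda$. We will choose $c\le1$, so $\lambda\le1$, $\kappa\le2$ and $n\ge1$. By Lemma 2 and Jensen's inequality,
$$
\mathbb ER\le C\log N\le C\lambda n .
$$

**Step 1: the vector field.** Let $\gamma=\int|\nabla\varphi|^2d\mu$. It is bounded below, because $m$ is bounded below and $\int|\nabla\varphi|^2=\int|\nabla\Phi|^2$. Set
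$$
v=\frac{4\,\bar\partial\varphi}{N\gamma},\qquad W=W_v,\qquad \Gamma=D_vX=\frac1{N\gamma}\sum_j|\nabla\varphi(z_j)|^2 .
$$
The derivatives of $\varphi$ of order $k\le4$ are $O(\ell^{-k})$, and its support has area $O(\ell^2)$. Also $N^{-1}\le\ell^2$. Lemma 2, applied to $|\nabla\varphi|^2$ and to $|\bar\partial v|^2$, therefore gives
$$
|\Gamma-1|\le\frac{CR}{n},\qquad \sum_j|\bar\partial v(z_j)|^2\le\frac{C(n+R)}{n^2}. \tag{7}
$$
Moreover $\sum_jN(m|v|^2)(z_j)\le C\Gamma$. Taking expectations and using (4), we obtain
$$
\mathbb E|\Gamma-1|\le C\lambda,\qquad \mathbb E|W|^2\le C. \tag{8}
$$

**Step 2: the weighted density.** Define the bounded function
$$
q(a)=-\operatorname{Re}\mathbb E\big[W\,\mathbf 1_{\{X>a\}}\big].
$$
For real $\psi\in C_c(\mathbb R)$, the function $F=\int_{-\infty}^X\psi$ is admissible, and $D_vF=\Gamma\psi(X)$. By (3) and Fubini, $\mathbb E[\Gamma\psi(X)]=\int\psi q$. Consequently
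$$
\mathbb E\big[\Gamma\,\mathbf 1_{\{X\in J\}}\big]=\int_Jq\qquad\text{for every bounded interval }J. \tag{9}
$$

Let $g$ be the density of $Z$, which is bounded and Lipschitz. By (8), (9) and the definition of $d_N$, every bounded interval $J$ satisfies
$$
\Big|\int_J(q-g)\Big|\le\mathbb E|\Gamma-1|+d_N\le C\kappa .
$$
By Cauchy–Schwarz and (8), for $a\le b\le a+\delta$,
$$
|q(b)-q(a)|\le C\,\mathbb P(a<X\le b)^{1/2}\le C(\delta+d_N)^{1/2}.
$$
Comparing $q(a)-g(a)$ with the average of $q-g$ over $[a,a+\delta]$ now gives
$$
|q(a)-g(a)|\le C\kappa/\delta+C(\delta+\kappa)^{1/2}+C\delta .
$$
With $\delta=\kappa^{2/3}$, this becomes
$$
\|q-g\|_\infty\le C\kappa^{1/3}. \tag{10}
$$

**Step 3: removing the weight.** Let $I=(a-\varepsilon,a+\varepsilon)$ and $P=\mathbb P(X\in I)$. Apply (5) with $x=\beta R$ and
$$
t=\log\big(\varepsilon^{-1}\,\mathbb Ee^{\beta R}\big)\le C\log(N/\varepsilon).
$$
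This gives $\beta\,\mathbb E[R\,\mathbf 1_{\{X\in I\}}]\le tP+\varepsilon$. By (9) and (7),
$$
\Big|P-\int_Iq\Big|\le\frac Cn\,\mathbb E\big[R\,\mathbf 1_{\{X\in I\}}\big]\le C_1\lambda\,(P+\varepsilon), \tag{11}
$$
where $C_1$ does not depend on the choice of $c\le1$.

Choose $c=\min\{1,1/(2C_1)\}$. Then (11) and (10) give $P\le2\int_Iq+\varepsilon\le C\varepsilon$. Substituting this into (11) and using (10) again,
$$
\Big|P-\int_Ig\Big|\le C\lambda\varepsilon+C\kappa^{1/3}\varepsilon\le C\kappa^{1/3}\varepsilon ,
$$
uniformly in $a\in\mathbb R$. This proves the Theorem. ∎
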